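# A short proof that ribbon cobordisms are stably decomposable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etnyre and Leverson proved that a ribbon cobordism is isotopic to a decomposable Lagrangian cobordism between stabilizations of any given Legendrian realizations of its ends. We give a simpler proof, in which the bottom link is made Legendrian last. The framings of the bands are then corrected by a smooth rotation, and zigzags on a single link adjust both ends at once.

## 1. Introduction

A cobordism $C\subset[0,1]\times S^3$ from a link $K_-$ to a link $K_+$ is *ribbon* if its height function is Morse with only minima and saddles. A Lagrangian cobordism in the symplectization of the standard contact $S^3$ is *decomposable* if it is built from Legendrian isotopies, births of standard Legendrian unknots, and pinch moves [Ch, EHK]. The following is the main theorem of Etnyre and Leverson [EL, Theorem 1.2].

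**Theorem.** *Let $C$ be a ribbon cobordism from $K_-$ to $K_+$, every component of which meets $K_-$. Let $\Lambda_\pm$ be any Legendrian realizations of $K_\pm$. Then $C$ is isotopic to a decomposable Lagrangian cobordism from a stabilization of $\Lambda_-$ to a stabilization of $\Lambda_+$.*

In [EL] the hypothesis is written as $K_-\neq\emptyset$. For disconnected $C$ this must be read component by component, and their proof uses it that way. Section 4 shows that the statement is false for every $C$ with a component missing $K_-$. So the formulation above loses nothing.

### Previous work

To my knowledge, the only previous proof is the one in [EL]. Two related results do not give the theorem. Dimitroglou Rizell [DR2] approximates totally real concordances by Lagrangian ones after stabilization, but these need not be decomposable. Breen [B] obtains decomposable concordances after one stabilization, but starts from a regular Lagrangian concordance from the unknot.

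The proof in [EL] makes the bottom link Legendrian first and then fits the bands to it. Beyond standard background, it has three parts.

1. **A framing argument.** The contact framing of a band is lowered by stabilizing its core. It is raised by a front move that uses up zigzags of the link.
2. **An induction over the bands.** The bands are reordered so that enough zigzags are available at each stage.
3. **A stabilization operation on Lagrangian cobordisms.** This is constructed from a four-dimensional Moser-type neighbourhood theorem and is used to reach the prescribed ends. One also needs it to preserve decomposability.

### What is new

We make the choices in the opposite order: first the discs, then the bands, and the bottom link last. After band slides, every band has a foot on the bottom link. Since that link is still only smooth, we can give the band any framing by rotating the link about the band's core. The same slides ensure that every component of the top link shares an arc with the bottom link. Zigzags on these arcs therefore stabilize both ends.

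This removes all three parts above. There is no framing computation, no front move beyond the definition of a pinch, no tracking of zigzags from one saddle to the next, and no neighbourhood theorem in dimension four. We use only the four standard facts of Section 2, each of which is also used in [EL].

### Conventions

Links and cobordisms are oriented. As in [EL], an isotopy of cobordisms may move the boundary links. Thus attaching the trace of an isotopy to either end does not change the isotopy class. A piece $[0,T]\times S^3$ of the symplectization is identified with $[0,1]\times S^3$ by rescaling. We draw everything in the complement of a point of $S^3$, which is $\mathbb R^3$ with $\xi=\ker(dz-y\,dx)$. A *stabilization* of a Legendrian link is the result of adding finitely many zigzags to its front.

## 2. Four standard facts

### (A) Diagrams of ribbon cobordisms

A *diagram* consists of:

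- a link $K$;
- a union $D$ of disjoint discs missing $K$, with boundary $U$;
- a union $B$ of disjoint bands, each meeting $K\cup U$ exactly in two opposite edges.

These two edges are the *feet* of the band, and the other two are its *sides*. Bands may cross the interior of $D$ freely. A diagram determines a cobordism: start with $K$, add $D$ at height $1/3$, and attach $B$ at height $2/3$.

> Every ribbon cobordism is isotopic to one given by a diagram. The isotopy class is unchanged by a deformation through diagrams, and by sliding a foot of one band along a side of another.

This is classical [KSS], [GS, §6.2], and we recall the reason. Build the diagram one critical point at a time, absorbing the isotopies between critical levels into ambient isotopies of the diagram. A new disc can be shrunk and moved off the existing diagram. A new band is a thin neighbourhood of an arc with ends on the current top link. So is each old band, using an arc joining its sides. General position therefore makes the new band disjoint from the old ones. The new disc or band can now be lowered to its proper height. Finally, a slide becomes an isotopy of the moving band once that band is raised above the others.

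Up to deformation, a band is determined by its *core*, an arc $\gamma$ joining its feet, and its *framing*. A framing is a field of normal lines along $\gamma$, given at the two ends by the tangent lines of the link, up to homotopy relative to the ends. Any two framings differ by an integer number of half-turns.

### (B) Legendrian approximation

> An embedded circle, or an embedded arc that is Legendrian near its ends, can be made Legendrian by a smooth ambient isotopy supported in any given neighbourhood of its interior.

This is the usual approximation by a front with zigzags. See [Ge, §3.3.1] and, for arcs, the proof of [OP, Proposition 3.2].

### (C) Births and pinches

A birth adds the standard unknot with two cusps, away from the rest of the front. Smoothly, it adds a small disc, which we call a *standard disc*.

A pinch replaces two facing cusps by two horizontal strands. We use its usual coordinate-free form, Legendrian ambient surgery [DR1, §4], which is this move performed in a standard neighbourhood of a Legendrian arc.

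> Let $\gamma$ be an embedded Legendrian arc that meets a Legendrian link exactly in its endpoints and is not tangent to the link there. One can pinch along $\gamma$. The move takes place in an arbitrarily small neighbourhood of $\gamma$ and does not depend on the link elsewhere. Smoothly, its cobordism attaches a band with core $\gamma$ and with a framing determined by $\gamma$.

We call this framing the *pinch framing*. It differs from the framing given by $\xi$ by a half-turn, but its value will not matter. The move does not refer to orientations. The surfaces we build will be isotopic to $C$ and take their orientation from it.

### (D) The Fuchs–Tabachnikov theorem

Smoothly isotopic Legendrian links have Legendrian isotopic stabilizations [FT]. For several components, one can also see this from grid diagrams: any two grid diagrams of a link are related by grid moves, and each move is a Legendrian isotopy, stabilization or destabilization [OSS, Chapters 3 and 12].

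Up to Legendrian isotopy, a stabilization depends only on the number of zigzags of each sign on each component. So the theorem takes the following form.

> Let $\Lambda_0$ and $\Lambda_1$ be smoothly isotopic Legendrian links. For large $n$, any link obtained by adding at least $n$ zigzags of each sign to every component of $\Lambda_0$ is Legendrian isotopic to a stabilization of $\Lambda_1$.

## 3. Proof of the theorem

Take a diagram $(K,D,B)$ for $C$. We change it only as allowed in (A), and keep the same letters throughout.

### Step 1. Give every band a foot on $K$

Call a disc *good* if it carries exactly one foot, and the other foot of that band is on $K$.

Suppose some discs are not good. No band joins them to a good disc. Since every component of $C$ meets $K_-$, one of them must be joined to $K$ by a band $b$. Slide the other feet on this disc, nearest to $b$ first, along a side of $b$ onto $K$. The disc becomes good, and the good discs stay good.

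Repeat until all discs are good. Then
$$\text{every band has a foot on $K$, and every disc carries a foot.}\tag{$*$}$$

### Step 2. Make the discs standard and the cores Legendrian

By an ambient isotopy, move $K$ into the half-space $H=\{x<0\}$. Shrink the discs and move them, in the complement of $K$, onto standard discs in $\{x>0\}$ with disjoint front projections. The bands are carried along. From now on $D$ stays fixed and $K$ stays in $H$, so the two remain disjoint.

Consider an endpoint $p$ of a core. If $p\in K$, turn and bend $K$ in a small ball, carrying the band along, so that $K$ is Legendrian near $p$. If $p\in U$, the link is already Legendrian there. In either case, rotate the end of the core about the link until it is tangent to $\xi_p$, and bend it slightly to be Legendrian near $p$.

Having done this at every endpoint, use (B) to make all the cores Legendrian without moving the link. Each core now has a pinch framing.

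### Step 3. Correct the framings by rotating $K$

Let $\gamma$ be a core. By $(*)$, it has an endpoint $p\in K$. Take a small ball $Q\subset H$ around $p$ that misses the other bands. Identify $Q$ smoothly with the unit ball in $\mathbb C\times\mathbb R$ so that
$$K\cap Q=[-1,1]\times\{0\},\qquad \gamma\cap Q=\{0\}\times[0,1].$$
Choose a smooth function $\rho\colon[0,1]\to[0,1]$ that equals $1$ near $0$ and equals $0$ near $1$. Define an ambient isotopy supported in $Q$ by
$$\tau_s(w,h)=\bigl(e^{\,i\pi s\,\rho(|w|^2+h^2)}\,w,\ h\bigr),\qquad s\in\mathbb R.$$

This isotopy fixes $\gamma$ pointwise. For an integer $k$, we have $\tau_k(w,h)=(\pm w,h)$ near $p$, so $\tau_k(K)$ coincides with $K$ near $p$. Along $\gamma$, the map $\tau_k$ rotates the normal planes through an angle that runs from $0$ at $\partial Q$ to $k\pi$ at $p$.

Applying $\tau_k$ to the diagram therefore changes the framing of this band by $k$ half-turns. It preserves all the cores, and it preserves the link near their endpoints. Choose $k$ so that the band has the pinch framing. Do this for every band.

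### Step 4. Make $K$ Legendrian

The link $K$ is already Legendrian near the endpoints of the cores. Apply (B) to the rest of it, inside $H$ and away from the cores. This changes neither the cores nor their framings. Call the resulting Legendrian link $\Lambda$.

The endpoints of the cores cut $\Lambda$ into arcs and circles. Mark one interior point on each of these. Starting from $\Lambda$, perform the births of $U$. Then pinch along all the cores, in disjoint neighbourhoods whose closures miss the marked points.

This is a decomposable cobordism from $\Lambda$ to some Legendrian link $\Lambda'$. By (C), it has the discs, cores and framings of our diagram. Hence it is isotopic to $C$.

### Step 5. Match the ends

Every component of $\Lambda$ contains a marked point. We claim that every component of $\Lambda'$ does too. If the component runs along a side of a band, then by $(*)$ it continues along one of the marked arcs of $\Lambda$. Otherwise it is a component of $\Lambda\cup U$ carrying no foot, and by $(*)$ it is one of the marked circles of $\Lambda$.

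Insert $n$ positive and $n$ negative zigzags into $\Lambda$ in a small ball around each marked point. Perform the same births and pinches as before. Inserting zigzags is a smooth isotopy away from the discs and cores, so the new decomposable cobordism is still isotopic to $C$. Its ends are obtained from $\Lambda$ and $\Lambda'$ by adding at least $n$ zigzags of each sign to every component.

The links $\Lambda$ and $\Lambda'$ do not depend on $n$, and they are smoothly isotopic to $\Lambda_-$ and $\Lambda_+$ respectively. By (D), for large $n$ the two ends are Legendrian isotopic to stabilizations of $\Lambda_-$ and $\Lambda_+$. Attaching the cobordisms of these two Legendrian isotopies completes the proof. ∎

**Remark.** The cobordism we construct has one birth for each minimum of $C$ and one pinch for each saddle. The pinches are along disjoint arcs attached to a single Legendrian link, so they can be performed in any order.

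## 4. The hypothesis is necessary

**Proposition.** *Suppose a component $F$ of a ribbon cobordism $C$ misses $K_-$. Then $K_+$ has a Legendrian realization $\Lambda_+$ such that no decomposable cobordism isotopic to $C$ ends at a stabilization of $\Lambda_+$.*

*Proof.* The boundary of $F$ is nonempty, since $C$ has no maxima. Choose $\Lambda_+$ so stabilized that every nonempty sublink has $\operatorname{tb}<-\chi(F)$. Every stabilization of $\Lambda_+$ has the same property.

In a decomposable cobordism isotopic to $C$, the component corresponding to $F$ is built from the empty link by isotopies, births and oriented pinches. The Thurston–Bennequin number of a front is its writhe minus half its number of cusps. So each birth lowers it by one, and each pinch raises it by one. The boundary of this component therefore has $\operatorname{tb}=-\chi(F)$, which is Chantraine's formula [Ch]. Hence it is not a sublink of any stabilization of $\Lambda_+$. ∎

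The simplest example is the split union of a product cylinder and a trivial disc.
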